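\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\KK}{\mathrm K}
\newcommand{\dd}{\mathfrak d}
\newcommand{\sgn}{\mathrm{sgn}}

\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

\title{K-theory of the $L^p$-completions of $PGL_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $F$ be a local field of characteristic zero and let $G=PGL_n(F)$. For $2\le p\le\infty$, the unitary representations with almost $L^p$ matrix coefficients define a $C^*$-algebra $C^*_{L^{p+}}(G)$, which lies between the reduced and the full $C^*$-algebra of $G$. We determine all pairs $p<p'$ for which the surjection $C^*_{L^{p'+}}(G)\to C^*_{L^{p+}}(G)$ is an isomorphism in K-theory. In particular, for $n\ge3$ the map from $C^*_{L^{p+}}(G)$ to $C^*_r(G)$ is a KK-equivalence if and only if $p<2(n-1)/(n-3)$.
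\end{abstract}

\tableofcontents

\section{Introduction}

The subject of this paper is the K-theory of exotic group $C^*$-algebras of groups with Kazhdan's property (T).

Let $G$ be a locally compact group and let $2\le p\le\infty$. A unitary representation of $G$ is an \textit{$L^p$-representation} if it has a dense subspace whose matrix coefficients lie in $L^p(G)$. It is an \textit{$L^{p+}$-representation} if it is an $L^{p+\epsilon}$-representation for every $\epsilon>0$. Completing $C_c(G)$ in these two classes of representations gives $C^*$-algebras $C^*_{L^p}(G)$ and $C^*_{L^{p+}}(G)$. For $p=\infty$ both are the full algebra $C^*(G)$, and for $p=2$ both are the reduced algebra $C^*_r(G)$, by \cite{CHH}. The construction is due to Brown--Guentner \cite{BG} for discrete groups. For Lie groups it was studied by Wiersma \cite{Wie}, Samei--Wiersma \cite{SW} and de Laat--Siebenand \cite{dLS}. For $p<p'$ the identity of $C_c(G)$ extends to a surjection
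\[ q_{p',p}:C^*_{L^{p'+}}(G)\longrightarrow C^*_{L^{p+}}(G). \]

Much of the interest in intermediate completions comes from the Baum--Connes conjecture \cite{BGW}, and one would like to know how their K-theory depends on $p$. Buss--Echterhoff--Willett \cite{BEW1}, \cite[Corollary 4.10]{BEW2} settled this for K-amenable groups: all the canonical maps between the algebras $C^*_{L^p}(G)$ are then KK-equivalences. A non-compact group with property (T) is not K-amenable, and its Kazhdan projection gives a non-zero class in the kernel of $\KK_0(C^*(G))\to \KK_0(C^*_r(G))$. But this projection vanishes in every completion with $p<\infty$. Thus neither argument says anything about a property (T) group in the range $2<p<\infty$. As far as we know, the dependence on $p$ has not been determined for any simple group of rank at least two.

We determine it for the projective linear groups. Put
\[ P_n=\left\{\frac{2(n-b)}{n-b-a+1}\ :\ a,b\in\Z,\ a\ge3,\ b\ge1,\ ab\le n\right\}\subset(2,\infty], \]
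where a fraction with denominator zero stands for $\infty$. Our main result is the following.

\begin{thm}\label{main}
Let $F$ be a local field of characteristic zero, archimedean or not, let $n\ge2$ and let $G=PGL_n(F)$. Let $2\le p<p'\le\infty$.
\begin{enumerate}
\item If $(p,p']\cap P_n=\emptyset$, then $q_{p',p}$ is a KK-equivalence.
\item Otherwise the kernel of the map induced by $q_{p',p}$ on K-theory contains an element of infinite order.
\end{enumerate}
\end{thm}

The Baum--Connes assembly map factors through $\KK_*(C^*_{L^{p+}}(G))$, and it is an isomorphism onto $\KK_*(C^*_r(G))$ for our groups \cite{CEN}. The smallest element of $P_n$ is given by $a=3$, $b=1$. Hence:

\begin{cor}\label{bc}
For $n\ge 3$, the assembly map $\KK_*^{\mathrm{top}}(G)\to \KK_*(C^*_{L^{p+}}(G))$ is an isomorphism if and only if $p<2(n-1)/(n-3)$.
\end{cor}

We also show that $C^*_{L^p}(G)=C^*_{L^{p+}}(G)$ for all $p$ outside an explicit finite set, and for all $p$ when $n=3$ (Lemma \ref{bg}). Theorem \ref{main} may be compared with the work of Liao--Yu \cite[Corollary 4.10]{LY} on the involutive Banach algebras of convolution operators on $L^p(G)$. For a class of groups with a rapid decay property, they prove that the K-theory of those algebras does not vary with $p$.

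Here are the first examples:
\[ P_3=\{\infty\},\quad P_4=\{6,\infty\},\quad P_5=\{4,8,\infty\},\quad P_6=\{\tfrac{10}3,4,5,10,\infty\}. \]
So for $SL_3(\R)=PGL_3(\R)$, every $C^*_{L^p}(G)$ with $p<\infty$ is KK-equivalent to the reduced algebra, in spite of property (T). For $n=4$ and $F$ non-archimedean, take a unitary character $\chi$ of $F^\times$ with $\chi^4$ ramified. The representation induced from the character $(\chi\circ\det)\otimes\chi^{-3}$ of $GL_3(F)\times GL_1(F)$ is an $L^{6+}$-representation. It lies in a family which is open and closed in the unitary dual, and this family produces the jump at $p=6$.

The proof goes as follows. Each irreducible representation of $GL_n(F)$ contains, with multiplicity one, a distinguished representation of a maximal compact subgroup. This is due to Vogan \cite{Vog86} in the archimedean case and to Schneider--Zink \cite{SZ} in the non-archimedean case. These $K$-types filter all our algebras by ideals whose subquotients are Morita equivalent to commutative algebras. We take this device from Higson \cite{Hig} and Afgoustidis \cite{Afg}, who used it for the reduced algebras of Lie groups. By the classification of Tadi\'c \cite{Tad86} and Vogan \cite{Vog86}, the spectrum of each subquotient is assembled from cubes of complementary series. On these cubes we construct deformations along which the integrability exponent does not increase. They show that K-theory can change only at the exponents of products of Speh representations, and that Speh representations of length two cause no change. At each remaining exponent we find an open and closed family of representations, except in one case, which we compute directly. The link between isolated representations and projections is classical \cite{Val}, and our families are close to the isolated representations studied by Tadi\'c \cite{Tad87} and Vogan \cite{Vog07}.

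We do not compute the K-groups themselves beyond the first jump. Since the deformations use the whole unitary dual, we also make no claim about other reductive groups.

\subsection*{Notation}

From now on $F$ and $G$ are as in Theorem \ref{main}. We identify representations of $G$ with representations of $GL_n(F)$ having trivial central character. The group $G$ is liminal, and $\widehat G$ denotes its unitary dual. Let $\tilde K$ be $O(n)$, $U(n)$ or $GL_n(\mathcal O_F)$, according to $F$, and let $K$ be its image in $G$. For a locally compact space $X$ we write $\KK^*(X)=\KK_*(C_0(X))$.

Let $\nu=|\det|_F$, where $|\cdot|_F$ is the normalized absolute value, and write $\times$ for normalized parabolic induction. An irreducible essentially square-integrable representation $\delta$ of $GL_d(F)$ can be written uniquely as $\nu^{e(\delta)}\delta^u$, with $e(\delta)\in\R$ and $\delta^u$ unitary. We call $d$ its degree and denote its central character by $\omega_\delta$. The \textit{class} of $\delta$ is the set $\{\nu^z\delta:z\in\C\}$, topologized as a quotient of $\C$.

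A \textit{datum} is a multiset $y=\{\delta_1,\dots,\delta_r\}$ of such representations whose degrees add up to $n$. We write the union of multisets as a sum. Order the $\delta_i$ so that the $e(\delta_i)$ are non-increasing. Then $I(y)=\delta_1\times\dots\times\delta_r$ has a unique irreducible quotient $L(y)$. By the Langlands classification, $y\mapsto L(y)$ is a bijection onto the irreducible admissible representations of $GL_n(F)$. The composition factors of $\delta_1\times\dots\times\delta_r$ do not depend on the order.

The \textit{inertial type} of $y$, or of $L(y)$, is the multiset $\dd$ of the classes of the $\delta_i$. The data of inertial type $\dd$ form a locally compact Hausdorff space $Y_\dd$, which is a product of symmetric powers of classes. Let $U_\dd\subset Y_\dd$ be the set of $y$ such that $L(y)$ is unitarizable and has trivial central character. As a set, $\widehat G$ is the disjoint union of the $U_\dd$.

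Let $e(y)=(e_1\ge\dots\ge e_n)$ be the vector in which each $e(\delta_i)$ is repeated $\deg\delta_i$ times, and put
\begin{equation}\label{t}
t(y)=\max_{1\le j<n}\ \frac{2(e_1+\dots+e_j)}{j(n-j)},\qquad U_\dd^{s}=\{y\in U_\dd: t(y)\le s\}.
\end{equation}
The function $t$ is continuous. Let $y\in U_\dd$, so that $\sum e_i=0$. Call $j$ a \textit{break} if $e_j>e_{j+1}$. The numerator in (\ref{t}) vanishes for $j=0,n$ and is affine in $j$ away from the breaks, while the denominator is concave. Hence, if $e(y)\ne0$, the maximum is attained at a break.

It is convenient to use $s=1-2/p\in[0,1]$ as a parameter, and we write $B_s=C^*_{L^{p+}}(G)$. Put
\begin{align*}
V&=\{0\}\cup\left\{\tfrac{a-1}{n-b}:a\ge2,\ b\ge1,\ ab\le n\right\},\\
V'&=\left\{\tfrac{a-1}{n-b}:a\ge3,\ b\ge1,\ ab\le n\right\},\qquad s_0=\tfrac2{n-1}.
\end{align*}
Then $V'$ corresponds to $P_n$. For $n\ge3$ its smallest element is $s_0$. The elements of $V\setminus V'$ are at most $2/n$, so they are smaller than $s_0$.

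\section{Strata of the unitary dual}

We begin with the $K$-types that separate the sets $U_\dd$.

\begin{lemma}\label{ktype}
There is a partial order $\preceq$ on inertial types, in which each element has finitely many predecessors, and there are irreducible representations $\sigma_\dd$ of $\tilde K$, such that for every $y\in Y_\dd$:
\begin{enumerate}
\item if $\sigma_{\dd'}$ occurs in $I(y)$, then $\dd\preceq\dd'$;
\item $\sigma_\dd$ occurs exactly once in $I(y)$, and it occurs in $L(y)$.
\end{enumerate}
Consequently every composition factor of $I(y)$ other than $L(y)$ has inertial type strictly greater than $\dd$.
\end{lemma}

\begin{proof}
The restriction of $I(y)$ to $\tilde K$ depends only on $\dd$.

Suppose that $F$ is archimedean. By \cite{Vog81,Vog86}, $I(y)$ has a unique lowest $\tilde K$-type $\sigma_\dd$. It has multiplicity one, it occurs in $L(y)$, and it determines $\dd$. We declare $\dd\prec\dd'$ when Vogan's norm of $\sigma_\dd$ is smaller than that of $\sigma_{\dd'}$.

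Suppose that $F$ is non-archimedean. Each $\delta_i$ is given by a segment of supercuspidal representations. The lengths of the segments attach a partition to each class of supercuspidal representations, and this family of partitions is equivalent to $\dd$. We order these families by dominance. Thus an inertial type made of supercuspidal classes is minimal. By \cite[\S6, Proposition 2]{SZ} (see also \cite[Theorem 3.7]{Sho}), there are $\sigma_\dd$ for which both assertions hold whenever $I(y)$ is tempered. Every $Y_\dd$ contains such a $y$, so the assertions about $I(y)$ hold for all $y$. By \cite[Theorem 7.1]{Zel}, in the form given in \cite{Rod}, any other composition factor of $I(y)$ is an $L(y')$, where $y'$ is obtained from $y$ by repeatedly replacing two linked segments by their union and intersection. Then $y'$ has strictly greater inertial type, so $\sigma_\dd$ does not occur in $I(y')$ by the first assertion. Hence $\sigma_\dd$ occurs in $L(y)$.

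The last statement follows by applying both assertions to a composition factor and to $I(y)$.
\end{proof}

For $\delta$ unitary, $a\ge1$ and $\alpha\in\R$, define multisets
\[ [\delta,a]=\{\nu^{\frac{a-1}2}\delta,\nu^{\frac{a-3}2}\delta,\dots,\nu^{\frac{1-a}2}\delta\},\qquad [\delta,a;\alpha]=\nu^{\alpha}[\delta,a]+\nu^{-\alpha}[\delta,a], \]
and let $[\delta,0]$ be empty. The representation $L([\delta,a])$ is a Speh representation. We will use the following classification; see \cite{Tad86} for non-archimedean $F$, and \cite{Vog86,Tad09} for archimedean $F$.

\begin{thm}[Tadi\'c, Vogan]\label{dual}
The representation $L(y)$ is unitarizable if and only if
\begin{equation}\label{dec}
y=\sum_{i=1}^r[\delta_i,a_i]+\sum_{j=1}^k[\delta'_j,c_j;\alpha_j]
\end{equation}
with $\delta_i$, $\delta'_j$ unitary and $0<\alpha_j<\frac12$. This expression is unique up to order, and $L(y)$ is parabolically induced from the unitary representations attached to the summands.
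\end{thm}

We call $y$ \textit{rigid} if $k=0$. The \textit{shape} $S$ of the expression (\ref{dec}) is the list of the classes of the $\delta_i$ and $\delta_j'$, together with the integers $a_i$ and $c_j$. For a given $\dd$ there are finitely many shapes up to order, and we fix one ordering of each. Let $T_S$ be the space of tuples $(\delta_i,\delta'_j)$ of unitary members of these classes such that $\prod\omega_{\delta_i}^{a_i}\prod\omega_{\delta'_j}^{2c_j}=1$. We discard the shapes for which $T_S$ is empty. Formula (\ref{dec}) defines a continuous proper map
\[ \varphi:\ \coprod_S T_S\times[0,\tfrac12]^{k(S)}\longrightarrow Y_\dd. \]
At the ends of the intervals we have the identities of multisets
\begin{equation}\label{ends}
[\delta,c;0]=[\delta,c]+[\delta,c],\qquad [\delta,c;\tfrac12]=[\delta,c+1]+[\delta,c-1].
\end{equation}
It follows that the image of $\varphi$ is exactly $U_\dd$, and that the vertices of the cubes are sent to rigid data. In particular $U_\dd$ is closed in $Y_\dd$, and $\varphi$ is a proper quotient map onto it. On $T_S\times[0,\frac12]^k$ the function $t\circ\varphi$ depends only on $\alpha=(\alpha_j)$. We denote it by $t_S(\alpha)$.

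\begin{lemma}\label{convex}
The function $t_S$ is convex, and it is non-decreasing in each variable on $[0,\frac12]^k$.
\end{lemma}

\begin{proof}
Let $\alpha$ vary in $\R^k$. Before they are sorted, the entries of $e(y)$ are affine functions of $\alpha$. The sum of the $j$ largest entries is the maximum of the sums of $j$ entries, so it is convex. Hence $t_S$ is convex. Changing the sign of one coordinate of $\alpha$ does not change $y$, and an even convex function is non-decreasing on $[0,\infty)$.
\end{proof}

Next we evaluate $t$ on rigid data. For non-archimedean $F$, the decay rates of unitary representations are also computed in \cite[\S6]{DGM}.

\begin{lemma}\label{rigid}
Let $y=\sum[\delta_i,a_i]\in U_\dd$. Let $a=\max a_i$ and let $b$ be the sum of the degrees of the $\delta_i$ with $a_i=a$. Then $t(y)=0$ if $a=1$, and $t(y)=(a-1)/(n-b)$ otherwise. In particular $t(y)\in V$.
\end{lemma}

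\begin{proof}
Assume that $a\ge2$. For $j=b$ the quotient in (\ref{t}) equals $(a-1)/(n-b)$. We must show that it is no larger at any break $j$.

Let $(\lambda_i)$ be the partition of $n$ in which each $a_l$ is repeated $\deg\delta_l$ times. The entries of $e(y)$ are those of the strings $(\frac{\lambda_i-1}2,\dots,\frac{1-\lambda_i}2)$. Let $x_i$ be the number of entries of the $i$-th string which are at least $e_j$. Put $z_i=\lambda_i-x_i$ and $\mu_i=\min(\lambda_i,a-1)$. Then
\[ \sum x_i=j,\quad \sum z_i=n-j,\quad \sum\mu_i=n-b,\quad \sum x_iz_i=2(e_1+\dots+e_j). \]
By summing over all pairs $(i,l)$, we see that it suffices to prove
\begin{equation}\label{pair}
x_iz_i\mu_l+x_lz_l\mu_i\le(a-1)(x_iz_l+x_lz_i).
\end{equation}
We may assume that $\lambda_l\le\lambda_i$. When the length of a string grows by one, the number of its entries which are at least $e_j$ grows by $0$ or $1$. Hence $x_l\le x_i$ and $z_l\le z_i$. We have the identity
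\[ x_iz_i\lambda_l+x_lz_l\lambda_i=x_iz_l(z_i+x_l)+x_lz_i(x_i+z_l). \]
If $\lambda_i<a$, both brackets are at most $\lambda_i\le a-1$, and (\ref{pair}) follows. If $\lambda_l=\lambda_i=a$, then (\ref{pair}) is an equality. If $\lambda_l<\lambda_i=a$, the right side of (\ref{pair}) minus the left side is
\[ x_iz_l(x_i-x_l-1)+x_lz_i(z_i-z_l-1)+x_lz_l. \]
At most one of the two brackets is negative. In that case $x_i=x_l$ or $z_i=z_l$, and the corresponding term cancels the last one.
\end{proof}

Since $V\subset[0,1]$, Lemmas \ref{convex} and \ref{rigid} give $t\le1$ on $U_\dd$. Taking $j=1$ and $j=n-1$, we see that $|e_i|\le(n-1)/2$ on $U_\dd$.

\begin{lemma}\label{spec}
Let $y\in U_\dd$ and $0\le s\le1$. Then $L(y)$ factors through $B_s$ if and only if $t(y)\le s$. If $t(y)<1-2/p$, then $L(y)$ is an $L^p$-representation.
\end{lemma}

\begin{proof}
Let $2<u<\infty$. We use two standard facts on the asymptotics of matrix coefficients; see \cite[Theorem 8.48 and Proposition 8.61]{Kna} for archimedean $F$, and \cite[\S4]{Cas}, \cite[XI.2]{BW} otherwise. Normalize exponents so that the trivial representation has exponent $(\frac{n-1}2,\dots,\frac{1-n}2)$. First, the $K$-finite coefficients of an irreducible representation lie in $L^u(G)$ if and only if the real part $\xi$ of each of its exponents satisfies
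\[ 2(\xi_1+\dots+\xi_j)<(1-2/u)\,j(n-j)\qquad(1\le j<n). \]
Second, for $L(y)$ one has $\xi_1+\dots+\xi_j\le e_1+\dots+e_j$, and at each break equality holds for some exponent. Hence the $K$-finite coefficients of $L(y)$ lie in $L^u(G)$ if and only if $t(y)<1-2/u$. This proves the second statement.

The group $SL_n(F)$ has the Kunze--Stein property \cite{Cow,Vec}. So does $G$, since it contains the quotient of $SL_n(F)$ by its finite centre as an open subgroup of finite index. For such a group and $p<\infty$, an irreducible unitary representation factors through $C^*_{L^{p+}}(G)$ if and only if one, or equivalently each, of its non-zero diagonal coefficients lies in $L^u(G)$ for all $u>p$; see \cite[Theorem 5.3]{SW} and \cite[\S4]{dLS}. This gives the first statement for $s<1$. For $s=1$ both conditions always hold.
\end{proof}

We will also use the fact that, for $f\in C_c^\infty(G)$,
\begin{equation}\label{rl}
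\|L(y)(f)\|\to0\quad\text{as $y$ leaves the compact subsets of $U_\dd$.}
\end{equation}
For non-archimedean $F$ the space $U_\dd$ is compact, and there is nothing to prove. For archimedean $F$ the Casimir element $\Omega$ acts on $L(y)$ by a scalar $\gamma(y)$. Since $e(y)$ is bounded, $|\gamma(y)|$ tends to infinity on $U_\dd$. Now (\ref{rl}) follows from $|\gamma(y)|\,\|L(y)(f)\|\le\|\Omega f\|_1$.

Enumerate the inertial types with $U_\dd\ne\emptyset$ as $\dd_1,\dd_2,\dots$, in such a way that $\dd_h\preceq\dd_i$ implies $h\le i$. Each $\sigma_{\dd_i}$ factors through $K$. Choose a minimal projection $\varepsilon_i\in C^*(K)$ which is non-zero on $\sigma_{\dd_i}$, and view it as a multiplier of $B_s$. Let $J_i(s)$ be the closed span of the sets $B_s\varepsilon_hB_s$ with $h\le i$, and let $J_0(s)=0$. Put
\[ D_i(s)=\varepsilon_i\big(J_i(s)/J_{i-1}(s)\big)\varepsilon_i. \]
By construction this is a full corner of $J_i(s)/J_{i-1}(s)$.

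\begin{lemma}\label{corner}
The union of the ideals $J_i(s)$ is dense in $B_s$. There are isomorphisms $D_i(s)\simeq C_0(U_{\dd_i}^s)$ under which, for $s<s'$, the map $D_i(s')\to D_i(s)$ is the restriction of functions.
\end{lemma}

\begin{proof}
By Lemmas \ref{ktype} and \ref{spec}, the irreducible representations of $J_i(s)$ are the $L(y)$ with $y\in U_{\dd_h}^s$ for some $h\le i$. This proves the first statement. It also shows that the irreducible representations of $D_i(s)$ are in bijection with $U_{\dd_i}^s$, where $y$ corresponds to the range of $L(y)(\varepsilon_i)$. This range has dimension one. Thus each $f\in D_i(s)$ defines a function $\hat f$ on $U_{\dd_i}^s$, and $f\mapsto\hat f$ is an isometric $*$-homomorphism for the supremum norm.

Suppose that $f$ comes from $\varepsilon_iC_c^\infty(G)\varepsilon_i$. Since $\sigma_{\dd_i}$ occurs once in $I(y)$, we have $\hat f(y)=\operatorname{tr}I(y)(f)$. The compact picture of induction shows that this is continuous in $y$, and it vanishes at infinity by (\ref{rl}). Such $f$ are dense, so the image of $D_i(s)$ is a closed $*$-subalgebra of $C_0(U^s_{\dd_i})$. Distinct points give distinct non-zero characters of $D_i(s)$. The Stone--Weierstrass theorem concludes the proof.
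\end{proof}

The next lemma is well known (compare \cite{Tad87,Vog07}).

\begin{lemma}\label{limit}
Suppose that $L(y_m)$ converges to $\pi$ in $\widehat G$. Then a subsequence of $(y_m)$ lies in a single $U_{\dd'}$ and converges to some $y'\in U_{\dd'}$, and $\pi$ is a composition factor of $I(y')$.
\end{lemma}

\begin{proof}
The spectrum of $J_i(1)$ is open, and it contains $\pi$ for some $i$. So we may assume that all $y_m$ lie in one $U_{\dd'}$. For every $f$ we have
\begin{equation}\label{lsc}
\|\pi(f)\|\le\liminf\|L(y_m)(f)\|.
\end{equation}
By (\ref{rl}), a subsequence therefore converges to some $y'\in U_{\dd'}$.

If $\pi$ is not a composition factor of $I(y')$, there is a bi-$K$-finite $f\in C^\infty_c(G)$ which annihilates all these composition factors and satisfies $\pi(f)\neq0$. Then $I(y')(f^*f)$ is nilpotent. Order the factors of the $I(y_m)$ so that the inducing parameters converge. In the compact picture, $f^*f$ acts through matrices of a fixed size which converge to a nilpotent matrix. Their spectral radii tend to zero and bound $\|L(y_m)(f)\|^2$. This contradicts (\ref{lsc}).
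\end{proof}

Let $y_0=\sum_{i=1}^r[\delta_i,a_i]\in U_\dd$ be rigid, with shape $S$, and put $\Sigma=\varphi(T_S)$. We say that $y_0$ is \textit{separated} if:
\begin{itemize}
\item[(a)] no $a_i$ equals $2$, and $|a_i-a_l|\notin\{0,2\}$ whenever $i\neq l$ and $\delta_i$, $\delta_l$ lie in the same class;
\item[(b)] for $y\in\Sigma$ and $y'\in U_{\dd'}$ with $\dd'\ne\dd$, the representation $L(y)$ is not a composition factor of $I(y')$.
\end{itemize}

\begin{lemma}\label{summand}
If $y_0$ is separated, then $\{L(y):y\in\Sigma\}$ is the spectrum of a direct summand of $C^*(G)$. The K-theory of this summand contains an element of infinite order.
\end{lemma}

\begin{proof}
The set $\Sigma$ is closed in $U_\dd$. By (\ref{ends}), condition (a) and the uniqueness in Theorem \ref{dual}, no point belonging to another shape is mapped into $\Sigma$ by $\varphi$. Hence $\Sigma$ is also open in $U_\dd$. The same uniqueness and (a) show that $\varphi:T_S\to\Sigma$ is a homeomorphism.

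Suppose that $L(y_m)\to L(y)$, with $y\in\Sigma$ and $y_m\notin\Sigma$. Take $y'$ as in Lemma \ref{limit}. Condition (b) gives $y'\in U_\dd$, and Lemma \ref{ktype} then gives $y'=y$. This contradicts the openness of $\Sigma$ in $U_\dd$. So our set is open in $\widehat G$.

Suppose now that $L(y_m)\to\pi$ with $y_m\in\Sigma$. By Lemma \ref{limit} we may assume that $y_m\to y'\in\Sigma$. By Theorem \ref{dual}, the $L(y_m)$ and $L(y')$ are unitarily induced from twists of one representation by unitary characters, and we may assume that these characters converge. In the compact picture $L(y_m)(f)\to L(y')(f)$ in norm. By (\ref{lsc}), $\pi$ is weakly contained in $L(y')$. Since $G$ is liminal, $\pi=L(y')$. So our set is closed as well.

By Lemma \ref{corner}, the corresponding summand has a full corner isomorphic to $C_0(T_S)$. If $F$ is archimedean, then $T_S\simeq\R^{r-1}$. Otherwise $T_S$ is compact and non-empty. In both cases $\KK^*(T_S)$ has an element of infinite order.
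\end{proof}

\begin{lemma}\label{exist}
Let $a\ge3$, $b\ge1$ and $ab\le n$. Assume that $(F,n,a)\ne(\R,4,3)$. Then there is a separated datum $y_0$ with $t(y_0)=(a-1)/(n-b)$.
\end{lemma}

\begin{proof}
Put $c=n-ab$. We construct $y_0$ from summands $[\delta,a]$ with $\sum\deg\delta=b$ and summands $[\delta,1]$ with $\sum\deg\delta=c$. Lemma \ref{rigid} then gives the value of $t$.

\noindent\textbf{1. Non-archimedean case.} Take $y_0=[\rho,a]+[\rho',1]$, omitting the second summand if $c=0$. Here $\rho$ and $\rho'$ are unitary supercuspidal representations of degrees $b$ and $c$, in different classes, with $\omega_\rho^a\omega_{\rho'}=1$. If $b=c=1$, choose $\rho$ with $\rho^{a+1}$ ramified and put $\rho'=\rho^{-a}$. Otherwise we can take both central characters to be trivial, because for $d\ge2$ the supercuspidal representations of $PGL_d(F)$ meet infinitely many classes. Condition (a) is clear. The inertial type is minimal, so (b) follows from Lemma \ref{ktype}.

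\noindent\textbf{2. Archimedean case.} For $F=\C$, let $\chi_m$ be the character $re^{i\theta}\mapsto e^{im\theta}$. Put $a_i=a$ for $i\le b$, and $a_i=1$ for $b<i\le b+c$. Take
\[ y_0=\sum_i[\chi_{m_i},a_i],\qquad m_i=5\Big(ni-\sum_l l\,a_l\Big). \]
Then $\sum a_im_i=0$, so the central character is trivial, and (a) holds.

For $F=\R$ and $m\ge1$, let $\Delta_m$ be the discrete series of $GL_2(\R)$ with infinitesimal character $(\frac m2,-\frac m2)$. Its central character is $\sgn^{m+1}$. Take $\lfloor b/2\rfloor$ summands $[\Delta_m,a]$ and $\lfloor c/2\rfloor$ summands $[\Delta_m,1]$, where the integers $m$ are larger than $4n$ and differ pairwise by more than $4n$. Add $[\mathbf 1,a]$ if $b$ is odd, and add $[\chi,1]$ if $c$ is odd. If $a=3$ and both $b$ and $c$ are odd, let $\chi=\sgn$ and let exactly one $m$ be even. This is possible because $n\ne4$. In all other cases let $\chi=\mathbf 1$ and let every $m$ be odd. Again the central character is trivial and (a) holds.

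It remains to check (b). To any datum $y$ attach a vector $m(y)\in\Z^n$, indexed like $e(y)$. A twist of $\chi_m$ contributes $m$, a twist of $\Delta_m$ contributes $m$ and $-m$, and a character of $\R^\times$ contributes $0$. The infinitesimal character of $I(y)$ determines each of the vectors $e(y)\pm\frac12m(y)$ up to permutation. For $y\in\Sigma$, two unequal entries of $m(y)$ differ by more than $4n$.

Suppose that (b) fails for $y$ and $y'$. Write $e,m$ for the vectors of $y$ and $e'$ for $e(y')$. The infinitesimal characters agree, so there are permutations $v$, $w$ with
\[ 2e'_i=e_{v(i)}+e_{w(i)}+\tfrac12\big(m_{v(i)}-m_{w(i)}\big)\qquad(1\le i\le n). \]
All entries of $e$ and $e'$ have absolute value at most $(n-1)/2$. Hence $|m_{v(i)}-m_{w(i)}|<4n$, which forces $m_{v(i)}=m_{w(i)}$. Thus $e'$ is the average of two permutations of $e$, and $\|e'\|\le\|e\|$ in the Euclidean norm. But a composition factor $L(y)\ne L(y')$ of $I(y')$ satisfies $\|e\|<\|e'\|$, by \cite[IV.4.13]{BW}. This contradiction proves (b).
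\end{proof}

\section{Exotic completions}

We now combine the preceding lemmas. The two parts of Theorem \ref{main} are Theorems \ref{iso} and \ref{jump}, written in the parameter $s=1-2/p$.

\begin{thm}\label{iso}
Let $0\le s<s'\le1$, and suppose that $(s,s']\cap V'=\emptyset$. Then $B_{s'}\to B_s$ is a KK-equivalence.
\end{thm}

\begin{proof}
Both algebras are separable and of type I. By \cite{RS} it is therefore enough to show that the map is an isomorphism in K-theory. The inclusion of a full corner is such an isomorphism. So by Lemma \ref{corner}, the five lemma and the continuity of K-theory, it suffices to show that
\begin{equation}\label{res}
\KK^*(U_\dd^{s'})\longrightarrow \KK^*(U_\dd^{s})
\end{equation}
is bijective for every $\dd$.

The homotopies below preserve the multiset $\{\delta^u:\delta\in y\}$. Since $e(y)$ is bounded, the map sending $y\in U_\dd$ to this multiset is proper. Hence all these homotopies are proper. By the hypothesis, either $s'<s_0$ or $s\ge s_0$.

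\noindent\textbf{1. The case $s'<s_0$.} We show that $U_\dd^0$ is a proper deformation retract of $U_\dd^{s'}$. The same then holds for $U_\dd^s$, and (\ref{res}) is bijective.

Since $t(y)\ge2e_1/(n-1)$, we have $e_1<1$ on $U_\dd^{s'}$. Thus at a point of $\varphi^{-1}(U_\dd^{s'})$ all the $a_i$ and $c_j$ are at most $2$, and $\alpha_j<\frac12$ whenever $c_j=2$. For $\tau\in[0,1]$, multiply by $\tau$ every $\alpha_j$ with $c_j=2$. This does not move any coordinate which equals $0$ or $\frac12$. So its effect on $y$ is to replace each summand $[\delta,2;\alpha]$ in the unique expression (\ref{dec}) by $[\delta,2;\tau\alpha]$, whichever preimage of $y$ we use. As $\varphi$ is a proper quotient map, we obtain a continuous homotopy. It stays in $U_\dd^{s'}$ by Lemma \ref{convex}, and it retracts $U_\dd^{s'}$ onto
\[ W=\{y\in U^{s'}_\dd:e_1\le\tfrac12\}. \]

Since $[\delta,2]=[\delta,1;\frac12]$, every element of $W$ is a sum of terms $[\delta,1]$ and $[\delta,1;\alpha]$ with $0\le\alpha\le\frac12$. Now replace every member $\nu^{e}\delta^u$ of $y\in W$ by $\nu^{\tau e}\delta^u$. This is continuous in $(y,\tau)$, it preserves sums of this form, and it multiplies $t$ by $\tau$. So it retracts $W$ onto $U_\dd^0$.

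\noindent\textbf{2. The case $s\ge s_0$.} Here $(s,s']\cap V=\emptyset$. For real $N\ge1$, let $H_N$ act on every cube by
\[ \alpha_j\longmapsto\tfrac12(2\alpha_j)^N. \]
This fixes $0$ and $\frac12$. As in the first case, $H_N$ descends to a self-map of $U_\dd$ which is jointly continuous in $(y,N)$, and $H_1$ is the identity. By Lemma \ref{convex}, $t(H_Ny)$ is non-increasing in $N$.

Fix $s''$ with $s<s''<s'$. For a shape $S$, consider the compact set $Q_S=\{\alpha:t_S(\alpha)\le s'\}$. If $\alpha\in Q_S$, then $H_N\alpha$ converges to a vertex of the cube as $N\to\infty$. The value of $t_S$ at this vertex is at most $s'$, and it lies in $V$ by Lemma \ref{rigid}. So it is at most $s$. Hence the open subsets $\{\alpha\in Q_S:t_S(H_N\alpha)<s''\}$, which increase with $N$, cover $Q_S$. By compactness, and because there are finitely many shapes, there is an $N$ with
\[ H_N(U_\dd^{s'})\subset U_\dd^{s''}. \]
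The homotopy $(H_M)_{1\le M\le N}$ preserves both $U_\dd^{s'}$ and $U_\dd^{s''}$. Therefore $H_N$ is a proper homotopy inverse to the inclusion $U_\dd^{s''}\subset U_\dd^{s'}$.

Finally, $C_0(U_\dd^s)$ is the inductive limit of the algebras $C_0(U_\dd^{s''})$ as $s''$ decreases to $s$. By the continuity of K-theory, (\ref{res}) is bijective.
\end{proof}

\begin{thm}\label{jump}
Let $0\le s<s'\le1$, and suppose that $(s,s']\cap V'\ne\emptyset$. Then the kernel of $\KK_*(B_{s'})\to \KK_*(B_s)$ contains an element of infinite order.
\end{thm}

\begin{proof}
Choose $a\ge3$ and $b\ge1$ with $ab\le n$ and $(a-1)/(n-b)\in(s,s']$.

\noindent\textbf{1. The general case.} Suppose that we can choose them with $(F,n,a)\ne(\R,4,3)$. Lemmas \ref{exist} and \ref{summand} give a direct summand of $C^*(G)$ whose K-theory has an element of infinite order. On its spectrum $t$ is constant, equal to $(a-1)/(n-b)$. By Lemma \ref{spec}, this summand maps isomorphically onto a direct summand of $B_{s'}$, and it maps to zero in $B_s$.

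\noindent\textbf{2. The remaining case.} Here $G=PGL_4(\R)$ and $s<\frac23\le s'<1$. By Theorem \ref{iso} the kernel does not depend on $s<\frac23$, so we take $s=\frac12$. Let $\mathcal I$ be the kernel of $B_{s'}\to B_{1/2}$.

A unitary datum with $e_1\le\frac12$ has $t\le\frac12$. By Theorem \ref{dual}, the other unitary data with trivial central character are
\[ [\chi,4]\ \ (\chi^4=1),\qquad [\chi,3]+[\chi^{-3},1],\qquad [\chi,2;\alpha]\ \ (\chi^4=1), \]
where $\chi$ is a unitary character of $\R^\times$ and $0<\alpha<\frac12$. The corresponding values of $t$ are $1$, $\frac23$ and $\max(\frac12,\frac{1+2\alpha}3)$. Hence $U_\dd^{s'}\setminus U_\dd^{1/2}$ is non-empty for exactly two inertial types, according to the value of $\chi(-1)$. For each of them it consists of the line of data $[\chi,3]+[\chi^{-3},1]$ and the interval $\frac14<\alpha\le\frac12$, which is attached to the line at $\alpha=\frac12$ by (\ref{ends}). This space is a point with three open rays attached, so it has $\KK^0=0$ and $\KK^1=\Z^2$. By Lemma \ref{corner}, $\KK_1(\mathcal I)\simeq\Z^4$.

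The map $\KK_*(C^*(G))\to \KK_*(C^*_r(G))$ is surjective, because the assembly map factors through it and is bijective \cite{CEN}. Since $B_{1/2}\to B_0=C_r^*(G)$ is a KK-equivalence, $\KK_0(B_{s'})\to \KK_0(B_{1/2})$ is surjective too. The six-term exact sequence now shows that $\KK_1(\mathcal I)$ injects into the kernel of $\KK_1(B_{s'})\to \KK_1(B_{1/2})$.
\end{proof}

It remains to compare our algebras with those of Brown--Guentner.

\begin{lemma}\label{bg}
If $1-2/p\notin V$, then $C^*_{L^p}(G)=C^*_{L^{p+}}(G)$. For $n=3$ this equality holds for all $p\in[2,\infty]$.
\end{lemma}

\begin{proof}
The equality is known for $p=2$ and $p=\infty$, so let $0<s=1-2/p<1$. The algebra $C^*_{L^p}(G)$ is a quotient of $B_s$. Its spectrum is closed in $\widehat G$, and by Lemma \ref{spec} it contains every $L(y)$ with $t(y)<s$. The map $U_\dd\to\widehat G$ is continuous by Lemma \ref{corner}. So it suffices to show that every $y\in U_\dd$ with $t(y)=s$ is a limit of points with $t<s$.

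Write $y=\varphi(x,\alpha)$ with $x\in T_S$. By Lemmas \ref{convex} and \ref{rigid}, $t_S(0)\le s$ and $t_S(0)\in V$. If $s\notin V$, then $t_S(0)<s$. By convexity $t_S(\tau\alpha)<s$ for $0\le\tau<1$, as required.

For $n=3$ the only remaining value is $s=\frac12$. The data with $t=\frac12$ are the $[\chi,1;\frac12]+[\chi^{-2},1]$. They are limits of the data $[\chi,1;\alpha]+[\chi^{-2},1]$ with $\alpha<\frac12$, for which $t=\alpha$.
\end{proof}

\end{document}
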